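# On-shell ten-dimensional lifts of global supersymmetry on curved spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curved backgrounds for four-dimensional $\mathcal N=1$ field theories solve the Killing spinor equations of off-shell supergravity, and the same equations arise on a D3-brane in type IIB theory. A few such backgrounds have been lifted to ten dimensions, mostly at the cost of the Bianchi identities. We prove that every real-analytic background of old or new minimal supergravity lifts to a solution of all Bianchi identities and field equations of complexified type IIB supergravity. The lift is regular on a neighbourhood of the entire four-manifold and preserves every supercharge. Real Lorentzian backgrounds lift to the ordinary real theory. The examples include a non-singular lift of $S^4$ and a real, geodesically complete lift of $S^3\times S^1$.

## 1 Introduction

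A supersymmetric field theory can be placed on a curved four-manifold $\mathcal S$ by coupling it to off-shell supergravity and requiring the gravitino variation to vanish [1]. The resulting backgrounds have been described for both the old minimal [2,3] and the new minimal [4,5] formulation. They depend on arbitrary functions. For instance, every Hermitian surface is a new minimal background.

Triendl [6] obtained the same Killing spinor equations on a kappa-symmetric D3-brane, with the auxiliary fields given by type IIB fluxes and the normal connection (see also [7,8]). Minasian and Prins [9] then asked whether a given four-dimensional background can be lifted to ten dimensions. They solved the ten-dimensional supersymmetry conditions for $H_4$, $H_3\times S^1$ and $S^3\times\mathbb R$, and for $S^4$ and $S^3\times S^1$ in the complexified theory of [10].

Only their $S^3\times\mathbb R$ solution obeys the Bianchi identities, and it keeps two of the four supercharges. Their fluxes for $S^4$ diverge at the poles. Since the four-dimensional fields are off shell, they did not expect generic lifts to satisfy the Bianchi identities.

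In this paper we show that lifts exist in general, and that they can be taken on shell.

**Main result.** *Let $\mathcal S$ carry a real-analytic background of old or new minimal supergravity. There is an analytic solution of all Bianchi identities and field equations of complexified type IIB supergravity, on a ten-manifold containing the whole of $\mathcal S$, which induces the given metric and auxiliary fields. Every four-dimensional Killing spinor extends to a Killing spinor of this solution that is preserved by a probe D3-brane on $\mathcal S$.*

The ansatz of [9] keeps the brane projections on the spinors throughout the transverse space. Kappa-symmetry requires them only on $\mathcal S$, and we impose them only there. We also let the fields vary with the distance from the brane, which absorbs the failure of the four-dimensional equations of motion.

The lifts fall into two classes, distinguished by their transverse symmetry. Section 5 treats the $U(1)$-invariant class, which covers all new minimal backgrounds. Section 6 treats the $SU(3)$-invariant class, which covers all old minimal backgrounds and also allows the auxiliary fields of the two formulations to appear together. In that class we determine exactly which spinors lift: there is one extra condition, of the form of a gaugino variation. Reality conditions are discussed in section 7. The bosonic existence proof and one curvature computation are given in the appendices.

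The closest earlier existence theorem is due to Bielawski [11], who extended any analytic Kähler metric to a Ricci-flat Kähler metric near the zero section of the canonical bundle. For surfaces, this is the fluxless case of section 5. Like his, our convergence proof follows the majorant method of Gérard and Tahara [12]. Solving the bosonic equations first and then transporting spinors along normal geodesics is the strategy used for hypersurfaces in [13]. Other related constructions concern worldvolume supergravities that are themselves on shell [14], or special geometries such as spherical branes [15] and probes in $AdS_4$ vacua [16].

Our general solutions are defined on a tubular neighbourhood of $\mathcal S$, and we do not claim that they have complete or compact extensions. The brane is a classical probe. For Riemannian $\mathcal S$ the ten-dimensional metric in the main result can be taken real and Lorentzian along the brane. Unlike the metrics of [9], it is in general complex away from the brane.

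## 2 The set up

In the complexified theory all bosonic fields are complex, and the supersymmetry parameter $\varepsilon$ is a doublet of complex Weyl spinors [10]. We use complex orthonormal frames with $\Gamma_M^2=1$. The indices $m,n=1,\dots,4$ are tangent to $\mathcal S$, and $a,b=5,\dots,10$ are normal. For a $p$-form we write $\underline\alpha=\frac1{p!}\alpha_{M_1\dots M_p}\Gamma^{M_1\dots M_p}$, and the inner product $\langle\,,\rangle$ includes the same factor $1/p!$. We define

$$
\gamma=\Gamma_{1234},\quad j_1=\Gamma_{56},\quad j_2=\Gamma_{78},\quad j_3=\Gamma_{9\,10},\quad \Gamma_{11}=i\gamma j_1j_2j_3,\quad P=i\sigma_2 .
$$

The Pauli matrices act on the doublet, and $\Gamma_{11}\varepsilon=\varepsilon$. Self-duality of the five-form means $\underline F_5(1+\Gamma_{11})=0$.

We work in the Einstein frame. The dilaton and its gradient will vanish along $\mathcal S$, so the induced data agree with those of the string frame. The supersymmetry conditions are $\mathcal D_M\varepsilon=\Delta\varepsilon=0$, with

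$$
\begin{aligned}
\mathcal D_M&=\nabla_M+\tfrac14e^\phi F_MP+\tfrac1{16}\underline F_5\Gamma_MP+\tfrac1{16}(\Gamma_M\mathcal G+2\mathcal G\Gamma_M),\\
\Delta&=\underline{d\phi}-e^\phi\underline F_1P+\tfrac12\big(e^{-\phi/2}\underline H\sigma_3-e^{\phi/2}\underline F_3\sigma_1\big),\\
\mathcal G&=e^{-\phi/2}\underline H\sigma_3+e^{\phi/2}\underline F_3\sigma_1 .
\end{aligned}\tag{2.1}
$$

The Bianchi identities are

$$
dF_1=dH=0,\qquad dF_3=-H\wedge F_1,\qquad dF_5=-H\wedge F_3,\tag{2.2}
$$

and the field equations are

$$
\begin{aligned}
\nabla^2\phi&=e^{2\phi}|F_1|^2+\tfrac12e^\phi|F_3|^2-\tfrac12e^{-\phi}|H|^2,\\
\nabla^M(e^{2\phi}F_M)&=e^\phi\langle H,F_3\rangle,\\
\nabla^M(e^\phi F_{MNP})&=\tfrac16F_{NPQRS}H^{QRS},\\
\nabla^M(e^{-\phi}H_{MNP})&=-e^\phi F^MF_{MNP}-\tfrac16F_{NPQRS}F^{QRS},\\
R_{MN}&=\tfrac12\partial_M\phi\,\partial_N\phi+\tfrac12e^{2\phi}F_MF_N+\tfrac14\langle\iota_MF_5,\iota_NF_5\rangle\\
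&\quad+e^{-\phi}t_{MN}(H)+e^\phi t_{MN}(F_3).
\end{aligned}\tag{2.3}
$$

Here $|\alpha|^2=\langle\alpha,\alpha\rangle$ is complex bilinear, and $t_{MN}(\alpha)=\frac12\langle\iota_M\alpha,\iota_N\alpha\rangle-\frac18g_{MN}|\alpha|^2$.

We use the following standard property of the theory, from [17] and [18, section 2.2]. On any solution of (2.2) and (2.3), and for an *arbitrary* doublet $\varepsilon$, the variations $\psi_M=\mathcal D_M\varepsilon$ and $\lambda=\Delta\varepsilon$ solve the linearised fermionic field equations. These have the form

$$
\Gamma^N(\nabla_N\psi_M-\nabla_M\psi_N)\approx0,\qquad \Gamma^M\nabla_M\lambda\approx0 .\tag{2.4}
$$

The symbol $\approx$ omits terms linear in the undifferentiated $\psi$ and $\lambda$, with coefficients built from the bosonic fields. The identities behind (2.4) are analytic in the fields, so they survive complexification.

### 2.1 The $\mathcal N=1$ dictionary

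A D3-brane without worldvolume flux preserves $\varepsilon$ if

$$
i\gamma P\varepsilon=\varepsilon\quad\text{on }\mathcal S .\tag{2.5}
$$

Four of these sixteen supersymmetries are selected by the further conditions $j_1\varepsilon=j_2\varepsilon=j_3\varepsilon$ on $\mathcal S$. These are the D7-brane projections of [6,9]. We use them only to single out the supercharges, and do not introduce D7-branes.

To solve the projections, write $\Gamma_m=\gamma_m\otimes1$ and $\Gamma_a=\gamma\otimes\hat\gamma_a$, and let

$$
J=e^{56}+e^{78}+e^{9\,10},\qquad \Omega^\pm=\tfrac18(e^5\pm ie^6)\wedge(e^7\pm ie^8)\wedge(e^9\pm ie^{10}).
$$

Let $\xi^\pm$ be the normal spinors with $j_k\xi^\pm=\pm i\xi^\pm$. They are the $SU(3)$ singlets. We normalise them so that, for any four-dimensional spinor $\zeta$,

$$
\underline\Omega^\pm(\zeta\otimes\xi^\mp)=\pm\gamma\zeta\otimes\xi^\pm .\tag{2.6}
$$

The other seven joint eigenvectors of the $j_k$ are annihilated by $\underline\Omega^\pm$.

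On the doublet we use $p^\pm=(1,\mp i)^T$ and $s^\pm=\frac12(\sigma_3\mp i\sigma_1)$. They satisfy $Pp^\pm=\mp ip^\pm$, $s^\pm p^\mp=p^\pm$ and $s^\pm p^\pm=0$. The projections are then solved by

$$
\varepsilon(\eta)=\eta^+\otimes\xi^+\otimes p^++\eta^-\otimes\xi^-\otimes p^-,\qquad\gamma\eta^\pm=\pm\eta^\pm .\tag{2.7}
$$

On these spinors $j_k=-P=i\gamma$.

For $\phi|_{\mathcal S}=0$, the induced auxiliary fields are

$$
\begin{aligned}
A_m&=\tfrac14J^{ab}\omega_{mab},\\
V_m&=\tfrac18\big(F_{m5678}+F_{m569\,10}+F_{m789\,10}-F_m\big),\\
M^\pm&=\mp\tfrac i8F_3(e_5\mp ie_6,\;e_7\mp ie_8,\;e_9\mp ie_{10}).
\end{aligned}\tag{2.8}
$$

Replacing $(e^5,e^6,\dots,e^{10})$ by $(-ie^0,e^5,\dots,e^9)$ gives the dictionary of [9], up to a constant rephasing of $\eta^\pm$.

An *on-shell lift* of $(\mathcal S,g,A,V,M^\pm)$ is a solution of (2.2) and (2.3) on a ten-manifold $X\supset\mathcal S$ that induces these fields. We say that $\eta$ *lifts* if $\varepsilon(\eta)$ is the restriction of a solution of $\mathcal D_M\varepsilon=\Delta\varepsilon=0$ on $X$.

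## 3 Four-dimensional analysis

Let $\mathcal S$ be connected and oriented, with a $\mathrm{spin}^c$ structure whose determinant line bundle $L$ has the possibly complex connection $d+2iA$. The spinors $\eta^\pm$ take values in $L^{\pm1/2}$, the scalars $M^\pm$ in $L^{\pm1}$, and $V$ is a complex one-form. All data are real-analytic. The Killing spinor equations are

$$
\big(\nabla_m\pm iA_m\pm i\underline V\gamma_m\big)\eta^\pm-M^\pm\gamma_m\eta^\mp=0 .\tag{3.1}
$$

We make no assumption about the number of solutions or their zeros.

Set $\mathcal A=A-V$. The minimal formulations are the following special cases [9].

- Old minimal: $L$ is trivial and $\mathcal A=0$.
- New minimal: $M^\pm=0$ and $\nabla\cdot V=0$. Conservation of $V$ is part of the definition of this multiplet [5].

We will need one consequence of (3.1). With $\nabla'=\nabla\pm i(A+2V)$ acting on $\eta^\pm$, the equations become

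$$
\nabla'_m\eta^\pm=\gamma_m\kappa^\mp,\qquad\kappa^\mp=\pm i\underline V\eta^\pm+M^\pm\eta^\mp .
$$

Hence $\gamma^{mn}\nabla'_m\nabla'_n\eta^\pm=3\gamma^m\nabla'_m\kappa^\mp$. Let $R$ be the scalar curvature of $\mathcal S$, and put $\mu^\pm=dM^\pm\pm2i\mathcal AM^\pm$. The two sides are evaluated using

$$
\begin{aligned}
\gamma^{mn}\nabla'_m\nabla'_n\eta^\pm&=\big(-\tfrac14R\pm i\,\underline{dA}\pm2i\,\underline{dV}\big)\eta^\pm,\\
\gamma^m\nabla'_m\kappa^\mp&=\big(\pm i\nabla\cdot V\pm i\,\underline{dV}+2V^2+4M^+M^-\big)\eta^\pm+\underline\mu^\pm\eta^\mp .
\end{aligned}
$$

Every solution of (3.1) therefore satisfies

$$
\pm i\big(\underline{d\mathcal A}-3\nabla\cdot V\big)\eta^\pm-3\underline\mu^\pm\eta^\mp-\big(\tfrac14R+6V^2+12M^+M^-\big)\eta^\pm=0 .\tag{3.2}
$$

The ten-dimensional analysis will lead to one further equation,

$$
\big(\underline{d\mathcal A}\pm iD\big)\eta^\pm=0 .\tag{3.3}
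$$

This is the gaugino variation of a vector multiplet with gauge field $\mathcal A$ and auxiliary scalar $D$. It imposes nothing new in either minimal formulation. In the old minimal case it holds with $D=0$. In the new minimal case it follows from (3.2), with $D=\frac14R+6V^2$.

## 4 Extension away from the brane

### 4.1 Bosonic fields

We construct the solution near the zero section of a real vector bundle $N\to\mathcal S$ of rank $n$, with metric connection $\omega$. The fibre coordinates are $y^a$, and $E^a=dy^a+\omega^a{}_by^b$. We require invariance under a compact group $K$ that acts transitively on the unit spheres of the fibres.

**Class I.** Here $n=2$, $N=L$, $\omega_{56}=2A$, and $K=U(1)$ rotates the fibres. The ten-manifold is $X_6\times\mathbb R^4$, with $X_6\subset N$ and $\mathbb R^4$ flat. We set

$$
\phi=F_1=H=F_3=0,\qquad F_5=G\wedge(e^{78}+e^{9\,10}),\tag{4.1}
$$

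where $G$ is a three-form on $X_6$. Self-duality of $F_5$ becomes self-duality of $G$, namely $\underline G(1-i\gamma j_1)=0$, which implies $|G|^2=0$. Equations (2.2) and (2.3) reduce to those of minimal six-dimensional supergravity [19],

$$
dG=0,\qquad R_{MN}=\tfrac14G_{MPQ}G_N{}^{PQ}.\tag{4.2}
$$

In this class the indices $a,b$ will run over $5,6$ only.

**Class II.** Here we assume $L=\ell^3$ for a line bundle $\ell$. We take $n=6$, $N=\ell^{\oplus3}$, $\omega_{ab}=\frac23AJ_{ab}$ and $K=SU(3)\times\mathbb Z_2$. The $SU(3)$-invariant sector is familiar from Sasaki–Einstein truncations [20].

The $\mathbb Z_2$ sends $y\to-y$ and reverses the signs of $H$ and $F_3$. It acts on spinors by $-j_1j_2j_3P$, and it preserves the supersymmetry conditions because $P$ anticommutes with $\sigma_1$ and $\sigma_3$. On positive chirality this matrix equals $i\gamma P$. The $K$-invariant spinors on $\mathcal S$ are therefore exactly (2.7).

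**Proposition.** *Prescribe analytic $K$-invariant values of the fluxes along $\mathcal S$, with $F_5$ or $G$ self-dual, such that the pullbacks of the Bianchi identities to $\mathcal S$ hold. In class II, prescribe also an arbitrary analytic function*

$$
\rho=J^{ab}J^{cd}R_{abcd}\big|_{\mathcal S}.
$$

*Then there is a $K$-invariant analytic solution of the bosonic equations near $\mathcal S$ with these values, with $\phi|_{\mathcal S}=0$, induced metric $g$ and normal connection $\omega$. Its germ is unique in Fermi coordinates.*

The proof is in appendix A. Note that $\mathcal S$ is totally geodesic, since it is the fixed locus of $K$ in $N$.

In class II we will use the following rule for irreducible representations of $\mathrm{Spin}(6)$:

$$
\text{highest weight }(l_1,l_2,l_3)\text{ contains an }SU(3)\text{ singlet}\iff l_1=l_2 .\tag{4.3}
$$

The singlet is then unique. Indeed, by Frobenius reciprocity these are the representations occurring in functions on $SU(4)/SU(3)=S^7$. They have Dynkin labels $[p,0,q]$ and occur once each, and the middle label is $l_1-l_2$.

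### 4.2 Spinors

Take the neighbourhood to be a ball in each fibre. Given an analytic $\eta$, extend $\varepsilon(\eta)$ by parallel transport along the rays,

$$
y^a\mathcal D_a\varepsilon=0 .
$$

The extension is analytic and transforms under $K$ as $\varepsilon(\eta)$ does. It is the only possible Killing spinor with the given restriction.

Suppose that $\psi_m$ and $\lambda$ vanish on $\mathcal S$. The components $\psi_a$ vanish there by construction. If $\varepsilon$ is not Killing, analyticity implies that $(\psi,\lambda)$ has a first non-zero Taylor term in $y$, of some degree $k\geq1$.

Keep only this term, and set $\psi_{ab}=\partial_a\psi_b-\partial_b\psi_a$. Only normal derivatives lower the degree. The degree $k-1$ part of (2.4), together with $y^a\psi_a=0$, therefore gives

$$
\Gamma^a\partial_a\lambda=0,\quad \Gamma^a\partial_a\psi_m=0,\quad \Gamma^a\psi_{ab}=\partial_b(\Gamma^m\psi_m),\quad (k+1)\psi_b=y^a\psi_{ab}.\tag{4.4}
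$$

At each point of $\mathcal S$ these are constant-coefficient equations for polynomials on $\mathbb R^n$. It remains to examine their solutions with the required symmetry.

## 5 New minimal backgrounds

### 5.1 The general lift

Consider any analytic $(g,A,V)$ with $\nabla\cdot V=0$ and $M^\pm=0$. We use class I, with

$$
G|_{\mathcal S}=4\big(V\wedge e^{56}-i\,\iota_V\mathrm{vol}_4\big).\tag{5.1}
$$

This is the general $U(1)$-invariant self-dual three-form along $\mathcal S$. Its pullback is closed precisely when $\nabla\cdot V=0$. The proposition therefore applies, and (2.8) returns the given $A$ and $V$.

**Theorem 1.** *Every solution of (3.1) lifts to this on-shell background.*

*Proof.* The operator $\Delta$ vanishes identically. Take $\varepsilon$ constant along $\mathbb R^4$, with $j_2\varepsilon=j_3\varepsilon=-P\varepsilon$. These conditions hold for (2.7) and are preserved by transport along $X_6$.

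For $M$ along $\mathbb R^4$ we have $(j_2+j_3)\Gamma_M\varepsilon=0$, so $\psi_M=0$. Along $X_6$, self-duality gives $\underline G\varepsilon=0$, and

$$
\mathcal D_M\varepsilon=\big(\nabla_M+\tfrac18\underline G\Gamma_M\big)\varepsilon=\big(\nabla_M+\tfrac18G_{MNP}\Gamma^{NP}\big)\varepsilon .\tag{5.2}
$$

On $\mathcal S$ we have $\underline G=4\underline V(j_1-i\gamma)$. Thus $\frac18\underline G\Gamma_m$ acts on (2.7) as $i\underline V\gamma_m\gamma$, and $\psi_m|_{\mathcal S}=0$ is exactly (3.1).

Since $M^\pm=0$, we may treat $\eta^+$ and $\eta^-$ separately. The rotation generator is $y^5\partial_6-y^6\partial_5+\frac12j_1$. It has eigenvalue $\pm\frac i2$ on $\varepsilon$, and hence on $\psi_m$.

On the other hand, $\Gamma^a\partial_a=\Gamma_5(\partial_5+j_1\partial_6)$. Its zero modes of degree $k$ are multiples of $(y^5\pm iy^6)^k$ with $j_1=\pm i$, and they have eigenvalue $\pm i(k+\frac12)$. As $k\geq1$, we must have $\psi_m=0$ in (4.4). The third equation then gives $\psi_{56}=0$, and the fourth gives $\psi_a=0$. There is thus no first non-zero Taylor term, and $\varepsilon$ is Killing. ∎

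No topological restriction on $L$ was needed. In particular, every analytic Hermitian surface, with the background fields of [4,5], is a supersymmetric cycle in an on-shell solution.

### 5.2 $S^3\times S^1$

The standard background, with four supercharges, is

$$
g=d\tau^2+l^2g_{S^3},\qquad A=-V=\frac i{2l}\,d\tau,\qquad\tau\sim\tau+\beta .\tag{5.3}
$$

Here the lift is a known geometry. Give $SL(2,\mathbb R)\times SU(2)$ the bi-invariant metric of $AdS_3\times S^3$ with both radii equal to $l$. Let $G$ be the Cartan three-form for which left-invariant frames are parallel under (5.2). It solves (4.2), and its components on the two factors are $\pm2/l$.

Choose a unit spacelike generator $T$ of $SL(2,\mathbb R)$, and divide by left multiplication by $e^{\beta T}$. This produces the smooth self-dual quotient of $AdS_3$ found in [21]. Place the brane on

$$
\mathcal S=\{e^{\tau T}\}\times SU(2).
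$$

The normal plane is Lorentzian, with $e^5=-ie^0$. We orient it so that $G$ is self-dual.

Comparison with (5.1) gives $V=-\frac i{2l}d\tau$, after choosing the sign of $\tau$. The left-invariant normal frame is parallel, so $\omega_{m56}+\frac12G_{m56}=0$. This says $A=-V$, and we recover (5.3).

Spinors with constant components in the left-invariant frame descend to the quotient. Those of the form (2.7) give all four supercharges. For every $\beta$, we thus obtain a geodesically complete on-shell lift with real Lorentzian metric and real flux.

## 6 Backgrounds with scalar auxiliary fields

### 6.1 The general lift

Now take arbitrary analytic $(g,A,V,M^\pm,D)$ with $L=\ell^3$. The latter condition always holds locally, and it holds globally for old minimal backgrounds. We use class II, with the following values along $\mathcal S$:

$$
\begin{aligned}
F_1&=0,\\
H&=-8(M^+\Omega^++M^-\Omega^-),\\
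F_3&=8i(M^+\Omega^+-M^-\Omega^-),\\
F_5&=\tfrac43V\wedge J\wedge J-\tfrac{8i}3\,\iota_V\mathrm{vol}_4\wedge J,\\
\rho&=\tfrac{32}3D-\tfrac23R-112M^+M^- .
\end{aligned}\tag{6.1}
$$

These values are $K$-invariant, $F_5$ is self-dual, and all fluxes pull back to zero on $\mathcal S$. The proposition provides an on-shell solution, and (2.8) returns the given $A$, $V$ and $M^\pm$. The vanishing pullback of $H$ is consistent with zero worldvolume flux.

**Theorem 2.** *A spinor $\eta$ lifts to this on-shell background if and only if it satisfies (3.1) and (3.3).*

*Proof.* Define

$$
Q=j_1j_2+j_2j_3+j_3j_1,\qquad\mathsf M=\sum_\pm M^\pm\underline\Omega^\pm s^\pm .
$$

The operator $Q$ equals $-3$ on singlets and $+1$ on triplets. Writing $\mathcal D_M=\nabla_M+W_M$, we find on $\mathcal S$

$$
W_M=\tfrac13\underline VQ\Gamma_MP-\Gamma_M\mathsf M-2\mathsf M\Gamma_M,\qquad \Delta=-8\sum_\pm M^\pm\underline\Omega^\pm s^\mp .\tag{6.2}
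$$

The operator $\Delta$ annihilates (2.7). On the same spinors $W_m=i\underline V\Gamma_m\gamma-\mathsf M\Gamma_m$. By (2.6), the condition $\psi_m|_{\mathcal S}=0$ is therefore exactly (3.1). We assume it from now on.

Appendix B shows that the $\xi^\pm\otimes p^\pm$ component of $\frac12J^{ab}[\mathcal D_a,\mathcal D_b]\varepsilon$ on $\mathcal S$ is then

$$
\tfrac43\big(\underline{d\mathcal A}\pm iD\big)\eta^\pm .\tag{6.3}
$$

A Killing spinor is annihilated by the supercurvature, so (3.3) is necessary.

Conversely, assume (3.3) and consider an $SU(3)$-invariant leading term satisfying (4.4). Degree $k$ zero modes of $\Gamma^a\partial_a$ on $\mathbb R^6$ have highest weights $(k+\frac12,\frac12,\pm\frac12)$. By (4.3) they contain no singlet for $k\geq1$. Hence $\lambda=\psi_m=0$ and $\Gamma^a\psi_{ab}=0$.

Together with $\partial_{[a}\psi_{bc]}=0$, this gives $\Gamma^c\partial_c\psi_{ab}=0$. The constant tensor-spinor $\partial_{c_1}\cdots\partial_{c_{k-1}}\psi_{ab}$ therefore has Young symmetry $(k,1)$ and is gamma-traceless in every index. Its highest weight is $(k+\frac12,\frac32,\pm\frac12)$. By (4.3) it vanishes unless $k=1$.

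For $k=1$ we have $\psi_{ab}=[\mathcal D_a,\mathcal D_b]\varepsilon|_{\mathcal S}$. Invariance implies

$$
\psi_{ab}=J_{ab}\alpha+\Gamma_{ab}\alpha',
$$

with $\alpha$ and $\alpha'$ of the form (2.7). The gamma trace gives $i\gamma\alpha=5\alpha'$. The contraction with $J^{ab}$ vanishes by (6.3) and (3.3), and gives $\alpha+i\gamma\alpha'=0$. Hence $\alpha=\alpha'=0$.

In every case $\psi_{ab}=0$, and the last equation in (4.4) gives $\psi_a=0$. The leading term vanishes, so $\varepsilon$ is Killing. ∎

For an old minimal background take $\ell$ trivial and $D=0$. Then (3.3) is empty, and every supercharge lifts. Together with Theorem 1, this proves the main result.

### 6.2 $S^4$

The unit four-sphere has $A=V=0$, $M^\pm=\frac i2$ and $R=12$. With $D=0$, (6.1) gives $\rho=20$. The Einstein equation and (B.2) below determine the first terms of the lift:

$$
\begin{aligned}
g_{mn}&=\big(1+\tfrac13|y|^2+\dots\big)(g_{S^4})_{mn},\\
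H&=-4i(\Omega^++\Omega^-)+\dots,\qquad F_3=-4(\Omega^+-\Omega^-)+\dots,\\
F_5&=\tfrac{2i}3\big(\mathrm{vol}_4\wedge y_ady^a-i\,\iota_y\mathrm{vol}_6\big)+\dots .
\end{aligned}
$$

The series converge on the product of $S^4$ with a six-dimensional ball. By uniqueness the solution is $SO(5)$-invariant, so no point of the sphere is distinguished. All four supercharges lift, and the zeros of $\eta^\pm$ play no role.

## 7 Reality conditions

For Riemannian $\mathcal S$, the metric in the main result can be made real and Lorentzian along the brane. In class I we take one coordinate of $\mathbb R^4$ imaginary. For old minimal backgrounds $N$ is trivial and the solution is holomorphic in $y$, so we may restrict it to imaginary $y^5$.

The proofs also apply to Lorentzian $\mathcal S$, with $e^4=ie^0$. The spinor algebra is complex linear, and the convergence argument uses only normal directions. The structure group $SO(4)$ in appendix A.1 is replaced by $SO(1,3)$, whose finite-dimensional representations are still completely reducible.

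Suppose in this case that $A$, $V$ and $D$ are real and $M^-=(M^+)^*$. Since $i\,\mathrm{vol}_4$ is now real, so are the data (5.1) and (6.1). The complex conjugate of the solution solves the same equations with the same data. By uniqueness, the solution is real. Thus *every real analytic Lorentzian background of old or new minimal supergravity has an on-shell lift to ordinary type IIB supergravity that preserves all its supercharges.*

## Appendix A: Solving the bosonic equations

### A.1 Formal solution

Expand tensors in the coframe $(e^m,E^a)$ and grade their components by degree in $y$. Write $d_y=E^a\wedge\partial_a$ and $\partial^2=\partial_a\partial_a$. By a *residual* we mean the difference between the two sides of a bosonic equation. The flux equations are written as equations for differential forms, and the gravitational equation in terms of the Einstein tensor.

Start from the metric $g+E^aE^a$, with $\phi=0$ and $y$-independent flux components. Suppose inductively that self-duality holds exactly and that all residuals are $O(|y|^k)$, with $k\geq0$.

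Add terms of degree $k+2$ to the metric and dilaton, and of degree $k+1$ to the fluxes. The correction to $F_5$ or $G$ is taken self-dual at leading order, so restoring exact self-duality changes only degrees $k+2$ and higher. The degree $k$ residuals then change by flat operators applied to the corrections. These operators are $\partial^2$, $d_y$, $d_y*$ and the linearised Einstein operator.

By the Noether identities, the exterior derivative of each form residual and the divergence of the Einstein residual are linear in the residuals. Their degree $k$ parts are therefore $d_y$-closed and divergence-free, respectively.

The polynomial Poincaré lemma makes each closed form exact, except for a constant form with no normal leg. Such a term can occur only at $k=0$. There it is the pullback of a Bianchi residual, which vanishes by hypothesis.

The Laplacian is surjective on polynomials, so the dilaton residual can be removed. The others are removed as follows.

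*Forms.* Given $\mathcal E=d_y\alpha$, solve $\partial^2\alpha'=\alpha$ and put $f=\iota_a\partial_a(d_y\alpha')$. Then $d_yf=\mathcal E$ and $d_y{*f}=0$. Applying this also to the dual form removes the Bianchi and field equation residuals independently. For a self-dual field, add to $f$ its dual, which is closed.

*Metric.* Given a symmetric $T_{MN}$ with $\partial_aT_{aN}=0$, it suffices to find a trace-reversed perturbation satisfying $\partial^2\bar h_{MN}=T_{MN}$ and $\partial_a\bar h_{aN}=0$. Take any solution of the first equation. Its divergence $C_N$ is harmonic.

For $n\geq2$, the operator $\partial_5$ is surjective on harmonic polynomials. Indeed, the Laplacian of a $y^5$-antiderivative is independent of $y^5$ and can be cancelled by a polynomial in the other variables. We can therefore choose a harmonic symmetric $h'$, with only components $h'_{5N}=h'_{N5}$, such that

$$
\partial_5h'_{5N}=C_N\quad(N\neq5),\qquad\partial_5h'_{55}=C_5-\sum_{a\neq5}\partial_ah'_{a5}.
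$$

Then $\bar h-h'$ solves both equations.

At each order we have inverted a linear map between finite-dimensional representations of the group generated by $K$ and the structure group $SO(4)\times U(1)$. Complete reducibility gives an equivariant right inverse. The corrections are therefore $K$-invariant, analytic and globally defined over $\mathcal S$.

In class II, at the step $k=0$ we may also add $-\frac13w(x)C_{acbd}y^cy^d$ to $g_{ab}$, where

$$
C_{abcd}=J_{ac}J_{bd}-J_{ad}J_{bc}+2J_{ab}J_{cd}-\tfrac35(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}).
$$

This is an invariant traceless curvature tensor, so the degree zero residuals are unchanged. It shifts $\rho$ by $\frac{384}5w$, which lets us prescribe $\rho$.

Induction now gives a formal solution. Pulling it back by its formal normal exponential map, which is $K$-equivariant, puts it in Fermi coordinates $(x,y)$:

$$
y^ag_{aM}=y^a\delta_{aM}.\tag{A.1}
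$$

### A.2 Convergence

Let $U(x,y)$ collect the coordinate components of all fields. Put $u(x,r)=U(x,re_5)$ and $\theta=r\partial_r$.

The group $K$ is transitive on the unit sphere. Equivariance thus expresses $r\partial_aU$ on the ray, for $a\neq5$, as a constant matrix acting on $u$. The same argument applies to $\partial_bU$. It expresses $r^2\partial_a\partial_bU$ linearly through $u$ and $\theta u$, except for $r^2\partial_5^2U=(\theta^2-\theta)u$.

On the ray, (A.1) gives $g_{5M}=\delta_{5M}$. The Einstein equations with both indices different from $5$ determine $\partial_5^2$ of the remaining metric components. The dilaton equation determines $\partial_5^2\phi$. The equations for $dF$ and $d{*F}$ determine $\partial_5$ of every flux component.

Multiply the second-order equations by $r^2$. Multiply the first-order equations by $r$, apply $\theta$, and eliminate $\theta^2g$ and $\theta^2\phi$. After subtracting $u(x,0)$ from $u$, we obtain

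$$
\theta^2u=\Phi\big(x;\,r,\;u,\;\theta u,\;r\partial_xu,\;r\partial_x\theta u,\;r^2\partial_x^2u\big),\tag{A.2}
$$

where $\Phi$ is holomorphic near the origin and $\Phi(x;0)=0$.

Write $u=\sum_{k\geq1}u_k(x)r^k$, and let $B_0(x)u+B_1(x)\theta u$ be the corresponding linear terms of $\Phi$. Then (A.2) expresses $(k^2-kB_1-B_0)u_k$ through lower coefficients. For all sufficiently large $k$, this matrix has inverse bounded by $C/k^2$ on a fixed small polydisc. We shrink the polydisc so that the finitely many remaining $u_k$ are bounded and holomorphic on it. All $u_k$ are then holomorphic there.

Let $\delta(x)\leq1$ be the distance to its boundary, and define $\|f\|_p=\sup\delta^p|f|$. These norms decrease with $p$ and satisfy

$$
\|fh\|_{p+q}\leq\|f\|_p\|h\|_q,\qquad\|\partial_xf\|_{p+1}\leq e(p+1)\|f\|_p .
$$

The second inequality is Nagumo's lemma [22, Lemma 5.1.3].

Set $v(r)=\sum_kk^2\|u_k\|_kr^k$, and measure the coefficient of $r^k$ in any series by $\|\cdot\|_k$. The six arguments of $\Phi$ after $x$ are then majorised by

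$$
r,\quad v,\quad v,\quad Crv,\quad Crv,\quad Cr^2v .
$$

Cauchy estimates for $\Phi$ give, coefficient by coefficient and with a larger $C$,

$$
v\ll C\Big[\frac r{1-r}+(r+r^2)v+\frac{Z^2}{1-CZ}\Big],\qquad Z=r+(1+r+r^2)v .
$$

The first term also covers the finitely many small values of $k$.

The coefficient of $r^k$ on the right involves only lower coefficients of $v$, with non-negative weights. Hence $v$ is majorised by the solution of the corresponding equality that vanishes at $r=0$. That solution converges by the implicit function theorem, because the $v$-derivative of the right-hand side vanishes at the origin.

It follows that $|u_k|\leq C^k$ on a smaller polydisc. By equivariance, the degree $k$ part of $U$ is bounded by $C^k|y|^k$ for real $y$. Polarisation gives the same bound for complex $y$, with a larger constant. The globally defined Fermi expansion therefore converges near every point of $\mathcal S$.

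### A.3 Uniqueness

Two invariant solutions with the same data agree, in Fermi coordinates, through degree one in the metric and dilaton and through degree zero in the fluxes. Suppose they agree through degrees $k+1$ and $k$, respectively. Their differences at the next order solve the homogeneous flat equations of A.1. Call the metric difference $h$.

The dilaton difference and $h_{mn}$ are invariant harmonic polynomials of positive degree, so they vanish.

The flux differences and the field strengths of $h_{ma}$ are closed and co-closed polynomial forms on $\mathbb R^n$ of degree $k+1$. For $n=6$ their highest weights have $l_1=k+2$ and $l_2\leq1$, so (4.3) excludes invariants. For $n=2$ they are differentials of harmonic polynomials, and again there are no invariants.

Finally, the linearised curvature of $h_{ab}$ is Ricci-flat, so it vanishes for $n=2$. For $n=6$ it has highest weight $(k+2,2,0)$. This contains a singlet only for $k=0$, and that singlet is fixed by $\rho$.

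Thus $h$ is pure gauge, and the radial condition $y^ah_{aM}=0$ forces $h=0$. Induction completes the proof of the proposition.

## Appendix B: The normal supercurvature

We compute, on $\mathcal S$ and for $\varepsilon=\varepsilon(\eta)$,

$$
Y=\tfrac12J^{ab}[\mathcal D_a,\mathcal D_b]\varepsilon=\Big(\tfrac18J^{ab}R_{abMN}\Gamma^{MN}+J^{ab}\nabla_aW_b+J^{ab}W_aW_b\Big)\varepsilon .
$$

By invariance $Y$ has the form (2.7). We list the contributions to its components $Y^\pm$. Put $\tilde\Gamma_a=J_{ab}\Gamma_b$. Then $\Gamma_a\tilde\Gamma_a=2\underline J$, $\tilde\Gamma_a\tilde\Gamma_a=6$ and $\underline J\varepsilon=3i\gamma\varepsilon$. The dilaton and $F_1$ do not contribute, since $d\phi=F_1=0$ on $\mathcal S$ and $dF_1=0$.

*Curvature.* Since $\mathcal S$ is totally geodesic, $R_{abmn}=\frac23J_{ab}(dA)_{mn}$. Invariance gives $R_{abcm}=0$ and $J^{ab}R_{abcd}=\frac16\rho J_{cd}$. The contribution is

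$$
\big(\underline{dA}\pm\tfrac i8\rho\big)\eta^\pm .\tag{B.1}
$$

*Five-form.* The invariant normal one-forms linear in $y$ are $y^\flat=y_aE^a$ and $\iota_yJ$. The invariant three-forms linear in $y$ are their products with $J$. Hence $\underline F_5=\underline\Theta(1-\Gamma_{11})$, where

$$
\Theta=\tfrac43V\wedge J\wedge J+b\wedge J\wedge\iota_yJ+\mathrm{vol}_4\wedge(f_1y^\flat+f_2\iota_yJ)+O(y^2)
$$

for a two-form $b$ and functions $f_1,f_2$ on $\mathcal S$.

Among the duals of the linear terms, only $-if_1\iota_y\mathrm{vol}_6$ has non-zero exterior derivative on $\mathcal S$. There we also have $H\wedge F_3=16M^+M^-\mathrm{vol}_6$. The Bianchi identity on $\mathcal S$ reads

$$
\big(\tfrac43dV+2b\big)\wedge J\wedge J+\big(2f_2-\tfrac{8i}3\nabla\cdot V\big)\mathrm{vol}_4\wedge J-6if_1\mathrm{vol}_6=-16M^+M^-\mathrm{vol}_6 ,
$$

so that

$$
b=-\tfrac23dV,\qquad f_1=-\tfrac{8i}3M^+M^-,\qquad f_2=\tfrac{4i}3\nabla\cdot V .\tag{B.2}
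$$

Using $\sum_c\underline{J\wedge e^c}\,\Gamma_c=4\underline J$, the five-form part of $J^{ab}\nabla_aW_b$ is

$$
\tfrac18\big(4\underline b\,\underline J+2f_1\gamma\underline J+6f_2\gamma\big)P .
$$

It contributes

$$
\big(-\underline{dV}+\nabla\cdot V\mp2iM^+M^-\big)\eta^\pm .\tag{B.3}
$$

*Three-forms.* To first order in $y$ we have $\mathcal G=\sum_\pm\underline{\mathcal G}^\pm s^\pm$, with $\mathcal G^\pm=H\pm iF_3$. The linear terms allowed by $K$ are tangential one-forms wedged with $\iota_y\Omega^+$ or $\iota_y\Omega^-$. The Bianchi identities $d\mathcal G^\pm|_{\mathcal S}=0$ fix them:

$$
\mathcal G^\pm=-16\big(M^\pm\Omega^\pm+\tfrac13\nu^\pm\wedge\iota_y\Omega^\pm\big)+O(y^2),\qquad\nu^\pm=dM^\pm\pm2iAM^\pm .
$$

We have $\tilde\Gamma_a\,\underline{\iota_a\Omega}^\pm=\underline{\iota_a\Omega}^\pm\,\tilde\Gamma_a=\mp3i\underline\Omega^\pm$. The three-form part of $J^{ab}\nabla_aW_b$ is therefore $\sum_\pm(\pm i)\underline\nu^\pm\underline\Omega^\pm s^\pm$. By (2.6) it contributes

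$$
\mp i\underline\nu^\pm\eta^\mp .\tag{B.4}
$$

*Quadratic terms.* From (6.2) we find $W_b\varepsilon=-\Gamma_b\chi$, where

$$
\chi=\big(\tfrac13\underline VP+\mathsf M\big)\varepsilon=\sum_\pm\big(\mp\tfrac i3\underline V\eta^\pm-M^\pm\eta^\mp\big)\otimes\xi^\pm\otimes p^\pm .
$$

The spinor $\chi$ is an $SU(3)$ singlet, and $\mathsf M$ annihilates triplets. Thus

$$
J^{ab}W_aW_b\varepsilon=\big(2\underline V\,\underline JP+4\mathsf M\underline J\big)\chi ,
$$

which contributes

$$
\pm i\big(12M^+M^--2V^2\big)\eta^\pm-2M^\pm\underline V\eta^\mp .\tag{B.5}
$$

Adding (B.1) and (B.3)–(B.5) gives

$$
Y^\pm=\big(\underline{d\mathcal A}+\nabla\cdot V\big)\eta^\pm\mp i\underline\mu^\pm\eta^\mp\pm i\big(\tfrac18\rho-2V^2+10M^+M^-\big)\eta^\pm .
$$

Now subtract $\pm\frac i3$ times the identity (3.2). The terms in $\nabla\cdot V$, $\mu^\pm$ and $V^2$ cancel, leaving

$$
Y^\pm=\tfrac43\,\underline{d\mathcal A}\,\eta^\pm\pm i\big(\tfrac18\rho+\tfrac1{12}R+14M^+M^-\big)\eta^\pm .
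$$

With $\rho$ as in (6.1), this is (6.3).
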